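\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathrm{d}}

\title{Exact Asymptotics of Covariance Inflation under Gaussian Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
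Let $Q_n(t)$ be the largest directional variance obtainable by weighting an
isotropic convex body in $\R^n$ with $e^{-t\norm{x}^2}$, and let
$Q_n=\sup_tQ_n(t)$. Gao, Ji, and Liu showed that $Q_n=\Theta(n^{2/5})$.
We prove that $Q_n/n^{2/5}$ converges, and we identify the limit. If $g(x)$ is
the variance of a standard Gaussian conditioned on $[-x,x]$, then
\[
 Q_n(t)\sim\frac{g(nt^{5/2})}{2t}\quad\text{whenever }nt^2\to\infty,
 \qquad
 \frac{Q_n}{n^{2/5}}\to\frac12\max_{x>0}\frac{g(x)}{x^{2/5}}\approx0.317.
\]
For arbitrary isotropic logconcave measures the limit is larger by the factor
$2^{2/5}$. We also determine, up to universal constants, the worst case of every
covariance eigenvalue at every precision. The $j$th eigenvalue can reach order
$(n/j)^{2/5}$ and no more. The exact upper bound comes from a sharp thin-shell
estimate for joint linear and Gaussian tilts. The bodies that attain it
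asymptotically are built over a regular simplex.
\end{abstract}

\section{Introduction}

Gaussian cooling \cite{CV18} reaches the uniform distribution on a convex body
through a family of Gaussian restrictions of decreasing precision. The covariance
of these intermediate measures enters several analyses of the method
\cite{KV25,KV26a}, and it can be much larger than the covariance of the target.
The worst-case growth rate of its top eigenvalue was found recently \cite{GJL26}.
We study the extremal problem behind that rate:
\begin{center}
\emph{At a given precision, exactly how large can a directional variance
become,\\ and in how many directions can the variance be large at once?}
\end{center}

For a probability measure $\mu$ on $\R^n$ and $t\ge0$, let $\mu_t$ be the
probability measure with $\dd\mu_t\propto e^{-t\norm{x}^2}\dd\mu$. Put
\[
 Q_n(t):=\sup_\mu\norm{\Cov(\mu_t)}_{\op},\qquad Q_n:=\sup_{t>0}Q_n(t),
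\]
where $\mu$ ranges over uniform measures on convex bodies that are isotropic,
that is, have mean zero and identity covariance. Define $Q_n^{\lc}(t)$ and
$Q_n^{\lc}$ by letting $\mu$ range over all isotropic logconcave measures, with
no assumption on the support.

Kook and Vempala conjectured that $Q_n$ is bounded \cite{KV25}. Using an example
of Bizeul \cite{Biz}, they later showed that it lies between $\Omega(n^{1/3})$
and $O(\sqrt{n\log n})$ \cite{KV26a}. Gao, Ji, and Liu
\cite[Theorem~1.1]{GJL26} then proved
\[
 cn^{2/5}\le Q_n\le Cn^{2/5}
\]
with unspecified constants. Their upper bound covers compactly supported
logconcave measures as well. We replace these inequalities by an asymptotic
formula, which also shows that bodies and general logconcave measures have
different answers.

\subsection{Main results}

For a standard Gaussian variable $N$ and $x>0$, set
\[
 g(x):=\Var\bigl(N\bigm||N|\le x\bigr)
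 =1-\frac{2xe^{-x^2/2}}{\int_{-x}^xe^{-u^2/2}\,\dd u},
 \qquad
 c_*:=\frac12\max_{x>0}x^{-2/5}g(x).
\]

\begin{theorem}[Exact asymptotics]\label{thm:main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] For every sequence of precisions $t=t_n>0$ with $nt^2\to\infty$,
\[
 Q_n(t)=(1+o(1))\frac{g(nt^{5/2})}{2t},\qquad
 Q_n^{\lc}(t)=(1+o(1))\frac{g(2nt^{5/2})}{2t}.
\]
\item[\textup{(ii)}] $Q_n=(c_*+o(1))\,n^{2/5}$ and
$Q_n^{\lc}=(2^{2/5}c_*+o(1))\,n^{2/5}$.
\end{enumerate}
\end{theorem}

Numerically, $c_*\approx0.317$ and $2^{2/5}c_*\approx0.418$, and the worst
precision for bodies is about $1.48\,n^{-2/5}$. Part (i) describes the whole
transition from $Q_n(t)\sim n^2t^4/6$, valid for $n^{-1/2}\ll t\ll n^{-2/5}$, to
the Brascamp--Lieb value $Q_n(t)\sim1/(2t)$, valid for $t\gg n^{-2/5}$.

The second result is nonasymptotic and treats the whole spectrum. We write
$\lambda_j$ for the $j$th largest eigenvalue.

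\begin{theorem}[Every eigenvalue at every precision]\label{thm:spectrum}
There are universal constants $c,C>0$ such that, for all $1\le j\le n$ and $t>0$,
\[
 c\min\Bigl\{1+\frac{n^2t^4}{j^2},\frac1t\Bigr\}
 \le\sup_\mu\lambda_j(\Cov(\mu_t))
 \le C\min\Bigl\{1+\frac{n^2t^4}{j^2},\frac1t\Bigr\}.
\]
The supremum may be taken over all isotropic logconcave measures on $\R^n$, or
only over unconditional isotropic convex bodies. In particular,
\[
 \sup_{t>0}\ \sup_\mu\ \lambda_j(\Cov(\mu_t))=\Theta\bigl((n/j)^{2/5}\bigr).
\]
\end{theorem}

The main theorem of \cite{GJL26} is contained in the case $j=1$ of the last
display. We do not determine exact constants for $j\ge2$, or when $nt^2$ stays
bounded.

\subsection{Technique overview}

Let $r=nt^2$. Let $\kappa=4$ for bodies and $\kappa=8$ for logconcave measures.
These are the asymptotically sharp constants in the thin-shell inequality
$\Var(\norm X^2)\le\kappa n$ of Chen and Klartag \cite{CK26}.

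\subsubsection{Upper bound}

\paragraph{Confinement to an interval.}
The argument of \cite{GJL26} transfers moments from $\mu$ to a tilt by H\"older's
inequality, which loses a constant factor. We locate the tilted marginal instead.
Fix a unit direction with coordinate $Z$. Under $\mu$, the two tails of $Z$ have
exponential scales $\alpha_+$ and $\alpha_-$, and unit variance essentially forces
$\alpha_++\alpha_-\le\sqrt2$. We compare $\mu_t$ with the tilts of $\mu$ by
$e^{\pm Z/\alpha_\pm-t\norm x^2/2}$, at half the precision. The comparison confines
$Z$ under $\mu_t$ to approximately $[-\alpha_-\kappa r/4,\alpha_+\kappa r/4]$.
On an interval of this length, no $2t$-strongly logconcave law has more variance
than the centered truncated Gaussian. This is where $g$ appears.

\paragraph{Keeping the thin-shell constant.}
The comparison requires $\Var(\norm X^2)\le(\kappa+o(1))n$ under all the tilts
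involved. For $\kappa=8$, we show that their second-moment matrices are within
$o(\sqrt n)$ of the identity in Hilbert--Schmidt norm. The case $\kappa=4$ needs
more, because a tilted body is no longer a uniform measure. We show that the
constant $4$ survives whenever the potential has variance $o(n)$.

\subsubsection{Lower bound}

\paragraph{Base and depth.}
As in \cite{GJL26}, we attach an axial coordinate whose range grows with the
deficit of transverse energy beyond a depth $\Delta$. To match the upper bound, we
replace their cube by a regular simplex, or by a projection of independent
exponentials, and take $\Delta=\kappa nt/2$. This is half of the deficit that the
tilt creates. The axial marginal is then asymptotically a Laplace law before the
tilt and a truncated Gaussian after it.

\paragraph{Several axial directions.}
For Theorem~\ref{thm:spectrum} we keep the cube and replace the axial interval by
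a $j$-dimensional ball. After isotropization, the tilt opens a ball of radius
$r/\sqrt j$, which has variance of order $r^2/j^2$ in each direction.

\subsection{Related work}

\paragraph{Covariance along the tilt.}
The closest work is \cite{GJL26}. We borrow its slice construction, whose precursor
is Bizeul's example, and its idea of closing a loop between entropy and second
moments by continuity. Its Corollary~3.6 and Lemma~3.9 bound the $j$th eigenvalue
by $O(1+n^2t^4/j)$ for $t\le cn^{-3/8}$. Kook and Vempala \cite{KV26b} proved
thin-shell stability along the whole path. With Letwin's inequality \cite{Let26},
their estimates give $\Var_{\mu_t}(\norm X^2)=O(n)$ and
$\lambda_j=O(\sqrt{n/j})$. Their sampler no longer depends on $Q_n$, and we claim
no new query bound.

\paragraph{Thin shells, slicing, and entropy.}
Besides \cite{CK26,Let26}, we rely on the slicing theorem \cite{KL25} and on a
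trace estimate of Brazitikos and Milman \cite{BM26}. Brazitikos and Pandis
\cite[Proposition~3.1]{BP26} used slicing on an eigenspace to count the large
covariance eigenvalues of a linear tilt. Giannopoulos and Pafis
\cite[Lemma~5.1]{GP26} control covariance determinants by relative entropy. The
upper half of Theorem~\ref{thm:spectrum} is a short combination of these ideas.
The recent proof of the KLS conjecture (see \cite{BKL26}) is not needed here.

\section{Notation and preliminaries}

\subsection{Notation and conventions}

The letters $c,C$ denote positive constants, universal unless stated otherwise.
Logconcave measures are assumed to have densities. For $X\sim\nu$, write
$\Sigma_\nu=\Cov(\nu)$ and $M_\nu=\E[XX^{\mathsf T}]$. A body is unconditional if it
is preserved by every change of coordinate signs.

We use three classical facts freely. Marginals of logconcave functions are
logconcave (Pr\'ekopa). Reweighting a law on $\R$ by a nonincreasing function cannot
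increase the mean of a nondecreasing function (Chebyshev's association inequality).
Finally,
\begin{equation}\label{eq:DV}
 \E_\nu F\le\KL(\nu\|\mu)+\log\E_\mu e^F.
\end{equation}

Let $\mathcal M_n^{(4)}$ be the class of uniform measures on isotropic convex bodies
in $\R^n$, and $\mathcal M_n^{(8)}$ the class of isotropic logconcave measures. Put
$Q_n^{(4)}=Q_n$ and $Q_n^{(8)}=Q_n^{\lc}$. For $\kappa\in\{4,8\}$, set
\[
 r:=nt^2,\qquad \ell:=\frac{\kappa r}{4\sqrt2}.
\]
Let $v(t,L)$ be the variance of the density proportional to
$e^{-tz^2}\1_{[-L,L]}(z)$. Then
\begin{equation}\label{eq:v}
 v(t,\ell)=\frac{g(\kappa nt^{5/2}/4)}{2t},\qquad
 v(t,\rho L)\le\rho^2v(t,L)\quad(\rho\ge1).
\end{equation}
The inequality follows by rescaling both intervals to $[-1,1]$ and applying
association to $|z|$.

Call a sequence $t=t_n$ \emph{moderate} if $r\to\infty$ and $nt^{5/2}=O(1)$. For
such a sequence, $r=O(n^{1/5})$, $t\ell^2=O(1)$, and $v(t,\ell)$ has order
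$\ell^2\to\infty$. If instead $nt^{5/2}\to\infty$, then $v(t,\ell)\sim1/(2t)$.
By passing to subsequences, it is enough to prove Theorem~\ref{thm:main}(i) in
these two cases.

\subsection{Useful inequalities}

\begin{theorem}[Known estimates]\label{thm:inputs}
Let $X\sim\nu$ be logconcave on $\R^n$, with density $f$.
\begin{enumerate}
\item[\textup{(a)}] \textup{\cite[Theorem~1.2]{Let26}} If $\nu$ is isotropic and $S$ is
symmetric, then $\Var(X^{\mathsf T}SX)\le8\norm S_{\HS}^2$.
\item[\textup{(b)}] \textup{\cite{Bou91}, \cite[Theorem~7]{CW01}} If $P$ is a polynomial
of degree at most two and $p\ge1$, then $(\E|P|^{p/2})^{1/p}\le Cp\,\E|P|^{1/2}$.
\item[\textup{(c)}] \textup{\cite{BL76}} For $t>0$, $\Cov(\nu_t)\preceq I/(2t)$.
\item[\textup{(d)}] \textup{\cite{KL25}, in its equivalent form for logconcave densities}
$\norm f_\infty^{1/n}(\det\Sigma_\nu)^{1/(2n)}\le C$.
\item[\textup{(e)}] \textup{\cite[Corollary~3.2]{BM26} with \cite[Theorem~1.1]{CK26}}
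If $\nu$ is isotropic, then $\E_{\nu_t}\norm X^2\ge ne^{-8t}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

The precision in \cite{BM26} is twice ours, and (e) is written in our normalization.
From (b) we get, for $P\ne0$,
\begin{equation}\label{eq:poly}
 \E|P|\le C\bigl(\E|P|^{1/2}\bigr)^2,\qquad
 \norm P_{L^4}\le C\norm P_{L^2},\qquad
 \E\exp\Bigl(c\sqrt{|P|/\norm P_{L^2}}\Bigr)\le2,
\end{equation}
the last by expanding the exponential.

\subsection{Two variance estimates}

The first estimate is a variant of \cite[Lemma~2.6]{GJL26} that retains the
leading constant $8$.

\begin{lemma}[Non-centered thin shell]\label{lem:noncentered}
Every logconcave $\nu$ on $\R^n$ satisfies
\[
 \sqrt{\Var_\nu(\norm X^2)}\le\sqrt8\,\norm{M_\nu}_{\HS}+2\norm{M_\nu}_{\op}
 \le\sqrt{8n}+2+5\norm{M_\nu-I}_{\HS}.
\]
\end{lemma}

\begin{proof}
Write $X=m+\Sigma^{1/2}Y$ with $Y$ isotropic, so that
$\norm X^2=Y^{\mathsf T}\Sigma Y+2\langle\Sigma^{1/2}m,Y\rangle+\norm m^2$.
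By Theorem~\ref{thm:inputs}(a), its standard deviation is at most
$\sqrt8\norm\Sigma_{\HS}+2\norm\Sigma_{\op}^{1/2}\norm m$.
Both $\Sigma$ and $mm^{\mathsf T}$ are dominated by $M_\nu$, which gives the first
inequality. The second is the triangle inequality.
\end{proof}

The second estimate is elementary. Its proof uses the duplication of variables
familiar from correlation inequalities \cite{EMN76}.

\begin{lemma}[Variance on an interval]\label{lem:interval}
Suppose that $Z$ has density $f(z)=e^{-tz^2}h(z)$, where $h$ is logconcave and vanishes
outside an interval of length $2L$. Then $\Var(Z)\le v(t,L)$.
\end{lemma}

\begin{proof}
Translations preserve this form of the density, so take the interval to be $[-L,L]$.
Choose $\beta\in\R$ such that the density
$f_\beta\propto e^{-tz^2+\beta z}\1_{[-L,L]}$ has the same mean as $f$.
The ratio $f/f_\beta$ is logconcave on $[-L,L]$. Hence it is at least $1$ exactly on a
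nonempty interval, with endpoints $z_1\le z_2$, and
\[
 \int(z-z_1)(z-z_2)\bigl(f(z)-f_\beta(z)\bigr)\,\dd z\le0.
\]
The masses and means agree, so $f$ has variance at most that of $f_\beta$.

Let $Z_1,Z_2$ be independent with density $f_\beta$, and put $U=(Z_1-Z_2)/2$.
Then $\Var(Z_1)=2\E U^2$. Integrating out $(Z_1+Z_2)/2$ shows that $U$ has density
proportional to
\[
 e^{-2tu^2}\int_0^{L-|u|}e^{-2ts^2}\cosh(2\beta s)\,\dd s,\qquad|u|<L.
\]
The ratio of this expression to its value at $\beta=0$ is a weighted average of
$\cosh(2\beta s)$ over $[0,L-|u|]$, so it is nonincreasing in $|u|$.
By association, $\E U^2$ is largest at $\beta=0$.
\end{proof}

\section{The upper bound}

\begin{theorem}[Upper bounds]\label{thm:upper}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every isotropic logconcave $\mu$ on $\R^n$, $1\le j\le n$, and $t>0$,
\[
 \lambda_j(\Cov(\mu_t))\le\min\bigl\{C(1+r^2/j^2),\,1/(2t)\bigr\}.
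\]
\item[\textup{(ii)}] If $\kappa\in\{4,8\}$ and $r\to\infty$, then
$Q_n^{(\kappa)}(t)\le(1+o(1))v(t,\ell)$.
\end{enumerate}
\end{theorem}

In this section, $D:=n-\norm X^2$ denotes the energy deficit.

\subsection{Entropy and the spectrum}

The next lemma applies the determinant argument of \cite[Lemma~5.1]{GP26} to a
marginal. We include the proof.

\begin{lemma}[Eigenvalues from entropy]\label{lem:entropy}
If $\mu,\nu$ are logconcave on $\R^n$, $\mu$ is isotropic, and
$H=\KL(\nu\|\mu)<\infty$, then $\lambda_j(\Sigma_\nu)\le C(1+H/j)^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_j(\Sigma_\nu)$. Projecting onto the span of the top $j$
eigenvectors preserves logconcavity and the isotropy of $\mu$, and does not
increase $H$. We may thus work in $\R^j$ with $\Sigma_\nu\succeq\lambda I$.

Let $f$ be the density of $\mu$ and let $0<\alpha<1$. Integrate
$f(\alpha x+(1-\alpha)x_0)\ge f(x)^\alpha f(x_0)^{1-\alpha}$ in $x$ and optimize over
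$x_0$. This gives $\int f^\alpha\le\alpha^{-j}\norm f_\infty^{\alpha-1}$.
Write $\mathsf h$ for differential entropy. By Jensen's inequality,
$\mathsf h(\nu)+\alpha\E_\nu\log f\le\log\int f^\alpha$, and
$\E_\nu\log f=-\mathsf h(\nu)-H$. With $u=1+H/j$ and $\alpha=1/(1+u)$, we obtain
\[
 \mathsf h(\nu)+\log\norm f_\infty
 \le\frac{\alpha H+j\log(1/\alpha)}{1-\alpha}\le2j+j\log(1+u).
\]
Theorem~\ref{thm:inputs}(d) gives $\mathsf h(\nu)\ge\frac j2\log\lambda-Cj$.
Since Gaussians maximize entropy at fixed covariance,
$\log\norm f_\infty\ge-\mathsf h(\mu)\ge-\frac j2\log(2\pi e)$.
Hence $\sqrt\lambda\le C(1+u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(i)}]
Jensen's inequality gives $\E_\mu e^{tD}\ge1$. By Theorem~\ref{thm:inputs}(e),
\[
 \KL(\mu_t\|\mu)=t\,\E_{\mu_t}D-\log\E_\mu e^{tD}\le tn(1-e^{-8t})\le8r.
\]
Now apply Lemma~\ref{lem:entropy} and Theorem~\ref{thm:inputs}(c).
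\end{proof}

\subsection{The two tails of a marginal}

We turn to the exact constant. The first step shows that the two tails of a
marginal cannot both be long.

\begin{lemma}[Sum of the tail scales]\label{lem:tails}
For every $\delta\in(0,1/4]$ there are $p>1$ and $B\ge1$ with the following property.
For every isotropic logconcave variable $Z$ on $\R$, there are
$\alpha_+,\alpha_-\ge\delta$ such that
\[
 \alpha_++\alpha_-\le\sqrt2+3\delta,\qquad
 \E e^{pZ/\alpha_+}\le B,\qquad\E e^{-pZ/\alpha_-}\le B.
\]
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $Z$. Its inverse $q$ is continuously
differentiable on $(0,1)$. Both $F$ and $1-F$ are logconcave, which means that
$uq'(u)$ and $uq'(1-u)$ are nondecreasing in $u$. For $\eta\in(0,1/2)$, put
$a_-=\eta q'(\eta)$ and $a_+=\eta q'(1-\eta)$. If $\eta\le u\le1/2$, then
\[
 q(1-u)-q(u)=\int_u^{1/2}\bigl(q'(y)+q'(1-y)\bigr)\,\dd y
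 \ge(a_++a_-)\log\frac1{2u}.
\]
Consequently,
\[
 1=\int_0^{1/2}\bigl(q(u)^2+q(1-u)^2\bigr)\,\dd u
 \ge\frac{(a_++a_-)^2}{2}\int_\eta^{1/2}\log^2(2u)\,\dd u.
\]
The last integral tends to $1$ as $\eta\to0$. We can therefore fix $\eta$, depending
only on $\delta$, so that $a_++a_-\le\sqrt2+\delta$.

For $u\le\eta$ we have $q'(1-u)\le a_+/u$, and Chebyshev's inequality gives
$q(1-\eta)\le\eta^{-1/2}$. Thus $q(1-u)\le\eta^{-1/2}+a_+\log(1/u)$ on all of $(0,1)$.
Set $\alpha_\pm=a_\pm+\delta$ and $p=1+\delta/6$. Since $a_+\le3$, we have
$pa_+/\alpha_+\le\gamma:=(3+\delta/2)/(3+\delta)<1$, and
\[
 \E e^{pZ/\alpha_+}\le e^{p/(\delta\sqrt\eta)}\int_0^1u^{-\gamma}\,\dd u=:B.
\]
The left tail is handled in the same way.
\end{proof}

\subsection{Thin shells for weakly tilted bodies}

Chen and Klartag \cite{CK26} pass from the constant $8$ to the constant $4$ by
multiplying a uniform point by an independent gamma variable. For a nonuniform
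point the product need not be logconcave. We restore logconcavity by a small change
of measure.

\begin{lemma}[Approximate cone construction]\label{lem:cone}
For each $n$, let $\nu$ have density proportional to $e^{-V}\1_K$, where
$K\subset\R^n$ is a convex body and $V:\R^n\to\R$ is convex. If
$\Var_\nu(V)=o(n)$ and $\norm{M_\nu-I}_{\HS}=o(\sqrt n)$, then
\[
 \Var_\nu(\norm X^2)\le(4+o(1))n.
\]
\end{lemma}

\begin{proof}
Normalize $V$ so that $\E_\nu V=0$, and put $k=n+1$. Under $\Pp$, let $X\sim\nu$ and
$\Gamma$ be independent, where $\Gamma$ has density proportional to
$\gamma^ne^{-k\gamma}$ on $(0,\infty)$. Then $\E\Gamma=1$, $\Var(\Gamma)=1/k$, and
$\Var(\Gamma^2)=(k+1)(4k+6)/k^3$. Also $\E\norm X^2=\Tr M_\nu=n+o(n)$.
For $Y=\Gamma X$, independence gives
\begin{equation}\label{eq:cone}
 \Var(\norm Y^2)=\E[\Gamma^4]\Var(\norm X^2)+\Var(\Gamma^2)\bigl(\E\norm X^2\bigr)^2
 \ge\Var(\norm X^2)+(4-o(1))n.
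\end{equation}
It remains to bound the left side by $(8+o(1))n$.

Choose positive $\varepsilon=\varepsilon_n\to0$ with $\Var_\nu(V)\le\varepsilon^6k$.
Set $R=\varepsilon^2\sqrt k$, $\widetilde V=\max\{V,-R\}$, and
$\mathcal I=\{\gamma>0:|\gamma-1|\le\varepsilon/R\}$. Define the weight
\[
 \omega:=\exp\bigl(V(X)-\Gamma\widetilde V(X)\bigr)\,
 \1_{\{\Gamma\in\mathcal I,\ V(X)\le R\}}.
\]
The exponent equals $(V-\widetilde V)+(1-\Gamma)\widetilde V$. Hence
$\omega\le e^\varepsilon$ always, and $\omega\ge e^{-\varepsilon}$ when
$\Gamma\in\mathcal I$ and $|V(X)|\le R$. By Chebyshev's inequality, this event has
probability at least $1-2\varepsilon^2$. So $\bar\omega=\omega/\E\omega$ satisfies
\begin{equation}\label{eq:weight}
 0\le\bar\omega\le1+o(1),\qquad\E(\bar\omega-1)^2=o(1).
\end{equation}

Let $\widetilde\Pp=\bar\omega\,\Pp$. The Jacobian of
$(x,\gamma)\mapsto(\gamma x,\gamma)$ is $\gamma^n$. Under $\widetilde\Pp$, the pair
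$(Y,\Gamma)$ therefore has density proportional to
\[
 \exp\bigl(-k\gamma-\gamma\widetilde V(y/\gamma)\bigr)
 \quad\text{on}\quad
 \bigl\{(y,\gamma):\gamma\in\mathcal I,\ y/\gamma\in K\cap\{V\le R\}\bigr\}.
\]
This set is convex, and so is the perspective $\gamma\widetilde V(y/\gamma)$ of the
convex function $\widetilde V$. Thus $Y$ is logconcave under $\widetilde\Pp$.
By \eqref{eq:weight}, $\widetilde\E[YY^{\mathsf T}]\preceq(1+o(1))M_\nu$.
Lemma~\ref{lem:noncentered} now gives
$\widetilde{\Var}(\norm Y^2)\le(8+o(1))n$.

To return to $\Pp$, put $F=(\norm Y^2-\E\norm Y^2)/\sqrt n$, so that
\[
 \sqrt n\,F=\Gamma^2\bigl(\norm X^2-\E\norm X^2\bigr)
 +\bigl(\Gamma^2-\E\Gamma^2\bigr)\E\norm X^2.
\]
We have $\Var(\norm X^2)=O(n)$ by Lemma~\ref{lem:noncentered}. Applying
\eqref{eq:poly} separately to the logconcave variables $X$ and $\Gamma$ gives
$\E F^4=O(1)$. By \eqref{eq:weight} and Cauchy--Schwarz, $\widetilde\E F=o(1)$ and
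$\widetilde\E F^2=\E F^2+o(1)$. Hence $\Var(\norm Y^2)\le(8+o(1))n$, and
\eqref{eq:cone} finishes the proof.
\end{proof}

\subsection{Joint linear and Gaussian tilts}

Fix $\delta\in(0,1/4]$ and a moderate sequence $t=t_n$. Let
$\mu\in\mathcal M_n^{(\kappa)}$, and let $Z=\langle X,e\rangle$ for a unit vector $e$.
Take $p,B,\alpha_\pm$ from Lemma~\ref{lem:tails}. For the rest of this section,
constants and error terms may depend on $\delta$ and on the sequence, but they are
uniform in $\mu$ and $e$. For
\[
 -1/\alpha_-\le\theta\le1/\alpha_+,\qquad0\le s\le t,
\]
define
\[
 \Lambda(\theta,s):=\log\E_\mu e^{\theta Z+sD},\qquad
 \dd\mu_{\theta,s}:=e^{\theta Z+sD-\Lambda(\theta,s)}\,\dd\mu.
\]
These measures are logconcave, and $\mu_{0,t}=\mu_t$. Subscripts $\theta,s$ refer to
$\mu_{\theta,s}$. We have $\partial_s\Lambda=\E_{\theta,s}D$ and
$\partial_s^2\Lambda=\Var_{\theta,s}(D)$. Both are continuous up to $s=0$, since
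$D\le n$ and $\mu_{\theta,0}$ has all moments. Jensen's inequality and convexity in
$\theta$ give
\begin{equation}\label{eq:Lambda}
 \Lambda(\theta,s)\ge0,\qquad\E_\mu e^{p\theta Z}\le B,\qquad\Lambda(\theta,0)\le\log B.
\end{equation}

\begin{proposition}[Sharp thin shell under joint tilts]\label{prop:shell}
Uniformly over these $\theta$ and $s$,
\[
 \E_{\theta,0}D=O(\sqrt n),\qquad\Var_{\theta,s}(D)\le(\kappa+o(1))n.
\]
\end{proposition}

\begin{proof}
Fix $\theta$ and put
\[
 H(s):=\KL(\mu_{\theta,s}\|\mu_{\theta,0})
 =s\,\partial_s\Lambda(\theta,s)-\Lambda(\theta,s)+\Lambda(\theta,0)
 =\int_0^su\Var_{\theta,u}(D)\,\dd u.
\]
Let $S$ be symmetric with $\norm S_{\HS}=1$, and let $P(x)=x^{\mathsf T}Sx-\Tr S$.
Theorem~\ref{thm:inputs}(a) gives $\E_\mu P^2\le8$. By \eqref{eq:poly},
\eqref{eq:Lambda}, and H\"older's inequality, $\E_{\theta,0}e^{c\sqrt{|P|}}\le2B$
for some $c=c(\delta)>0$. Then \eqref{eq:DV} gives
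$\E_{\theta,s}|P|^{1/2}\le C(1+H(s))$. Apply the first inequality in \eqref{eq:poly}
under $\mu_{\theta,s}$, and take the supremum over $S$. Since
$\E_{\theta,s}P=\Tr(S(M_{\theta,s}-I))$, we get
\begin{equation}\label{eq:HS}
 \norm{M_{\theta,s}-I}_{\HS}\le C(1+H(s))^2.
\end{equation}
At $s=0$ this yields $|\E_{\theta,0}D|=|\Tr(M_{\theta,0}-I)|\le C\sqrt n$.

Suppose that $\Var_{\theta,u}(D)\le9n$ for all $0\le u<s$. Then $H(s)\le9r/2$, so
\eqref{eq:HS} and Lemma~\ref{lem:noncentered} give
\begin{equation}\label{eq:bootstrap}
 \norm{M_{\theta,s}-I}_{\HS}=O(n^{2/5}),\qquad
 \Var_{\theta,s}(D)\le\bigl(\sqrt{8n}+O(n^{2/5})\bigr)^2.
\end{equation}
For large $n$ the last bound is strictly less than $9n$. By continuity the variance
never reaches $9n$, so \eqref{eq:bootstrap} holds on all of $[0,t]$. This settles
$\kappa=8$.

If $\mu$ is uniform on $K$, then $\mu_{\theta,s}$ has density proportional to
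$e^{-V}\1_K$, with $V(x)=s\norm x^2-\theta\langle x,e\rangle$.
Since $|\theta|\le1/\delta$, \eqref{eq:bootstrap} gives
\[
 \sqrt{\Var_{\theta,s}(V)}\le3t\sqrt n+\delta^{-1}\norm{M_{\theta,s}}_{\op}^{1/2}
 =O(n^{1/5}).
\]
Lemma~\ref{lem:cone} thus applies along every sequence of choices of
$(\mu,e,\theta,s)$, which gives the uniform bound with $\kappa=4$.
\end{proof}

\begin{proposition}[Confinement]\label{prop:confine}
Let $J:=(1+3\delta)\frac{\kappa r}4\,[-\alpha_-,\alpha_+]$. For all large $n$ and all
$y\ge0$,
\[
 \mu_t\bigl(\operatorname{dist}(Z,J)>y\bigr)\le2e^{-\delta^2r-\delta y/3}.
\]
\end{proposition}

\begin{proof}
We treat the right tail; the left tail is symmetric. Put $\theta_+=1/\alpha_+$ and
$\theta=\delta\theta_+$. Jensen's inequality under $\mu_{\theta,t}$ gives
\[
 \Lambda(\theta_+,t/2)\ge(\theta_+-\theta)\,\E_{\theta,t}Z
 +\Bigl[\Lambda(\theta,t)-\frac t2\,\partial_s\Lambda(\theta,t)\Bigr].
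\]
We bound two of these terms by Taylor's formula in $s$, using
Proposition~\ref{prop:shell} and \eqref{eq:Lambda}. Expanding at $s=0$ gives
\[
 \Lambda(\theta_+,t/2)\le\log B+O(\sqrt r)+(\kappa+o(1))\frac r8=(\kappa+o(1))\frac r8.
\]
Expanding at $s=t$ gives
\[
 0\le\Lambda(\theta,t/2)\le
 \Bigl[\Lambda(\theta,t)-\frac t2\,\partial_s\Lambda(\theta,t)\Bigr]+(\kappa+o(1))\frac r8.
\]
The three inequalities imply $(\theta_+-\theta)\E_{\theta,t}Z\le(\kappa+o(1))r/4$.
Since $1/(1-\delta)<1+2\delta$, for large $n$ we have
\[
 \E_{\theta,t}Z\le z_+:=(1+2\delta)\alpha_+\kappa r/4.
\]
By convexity in $\theta$,
\[
 \log\E_{\mu_t}e^{\theta Z}=\Lambda(\theta,t)-\Lambda(0,t)
 \le\theta\,\E_{\theta,t}Z\le\theta z_+.
\]
Finally, $\theta(\sup J-z_+)=\delta^2\kappa r/4\ge\delta^2r$ and $\theta\ge\delta/3$.
Markov's inequality gives the claim.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(ii)}]
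If $nt^{5/2}\to\infty$, use Theorem~\ref{thm:inputs}(c). Otherwise we may assume that
$t$ is moderate and keep the notation above. Let $m=\E_{\mu_t}[Z\mid Z\in J]$.
Then $|Z-m|\le\operatorname{dist}(Z,J)+O(r)$, so Proposition~\ref{prop:confine} gives
\[
 \Var_{\mu_t}(Z)\le\E_{\mu_t}(Z-m)^2
 \le\Var_{\mu_t}(Z\mid Z\in J)+O\bigl(r^2e^{-\delta^2r}\bigr).
\]
By Pr\'ekopa's theorem, the conditional density of $Z$ is $e^{-tz^2}$ times a logconcave
function. The half-length of $J$ is at most
$(1+3\delta)(\sqrt2+3\delta)\kappa r/8\le(1+3\delta)^2\ell$.
Lemma~\ref{lem:interval} and \eqref{eq:v} yield
\[
 \Var_{\mu_t}(Z)\le(1+3\delta)^4v(t,\ell)+o(1).
\]
Take the supremum over $\mu$ and $e$ and divide by $v(t,\ell)$. Let $n\to\infty$, and
then $\delta\to0$.
\end{proof}

\section{The lower bound}

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For all $1\le j\le n$ and $t>0$, the uniform measure $\mu$ on some
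unconditional isotropic convex body in $\R^n$ satisfies
\[
 \lambda_j(\Cov(\mu_t))\ge c\min\{1+r^2/j^2,\,1/t\}.
\]
\item[\textup{(ii)}] If $\kappa\in\{4,8\}$ and $r\to\infty$, then
$Q_n^{(\kappa)}(t)\ge(1-o(1))v(t,\ell)$.
\end{enumerate}
\end{theorem}

\subsection{Construction and isotropization}\label{sec:construction}

Both parts use the following extension of the construction in
\cite[Section~4]{GJL26}. Write $n=d+j$. Let $\nu$ be an isotropic logconcave measure on
$\R^d$ that is invariant under the symmetry group of a centered cube or of a centered
regular simplex. Any law with such an invariance has mean zero and scalar covariance.
In this section, put
\[
 D(x):=d-\norm x^2,\qquad G(y):=\nu(D\ge y).
\]
The function $G$ is nonincreasing and is positive for $y<d$. It is logconcave by
Pr\'ekopa's theorem, because $\{(x,y):D(x)\ge y\}$ is convex.

Given $0<\Delta<d$, let $(X,W)\in\R^d\times\R^j$ have the \emph{raw law}
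\begin{equation}\label{eq:raw}
 \pi(\dd x,\dd w)\propto\1_{\{\norm w\le D(x)-\Delta\}}\,\nu(\dd x)\,\dd w.
\end{equation}
This law is logconcave and compactly supported. It is uniform on a convex body if $\nu$
is. The density of $W$ is proportional to $G(\Delta+\norm w)$. By symmetry, $\pi$ is
centered and has covariance $\diag(aI_d,bI_j)$, where
\[
 a=1-\E_\pi D/d\le1,\qquad b=\E_\pi\norm W^2/j.
\]
Let $\mu$ be the isotropic law of $(X/\sqrt a,W/\sqrt b)$, and let $Z$ denote the last
$j$ coordinates. Under $\mu_t$, the density of $Z$ is proportional to
\begin{equation}\label{eq:marginal}
 e^{-t\norm z^2}p_t(z),\qquad
 p_t(z):=\nu_{t/a}\bigl(D\ge\Delta+\sqrt b\,\norm z\bigr).
\end{equation}
The function $p_t$ is logconcave and nonincreasing in $\norm z$. Since
$\dd\nu_s\propto e^{sD}\dd\nu$, association shows that
\begin{equation}\label{eq:monotone}
 s\mapsto\nu_s(D\ge y)\quad\text{is nondecreasing for every }y.
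\end{equation}

\subsection{Many large eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
The tilted cube $[-\sqrt3,\sqrt3]^n$ has covariance
$v(t,\sqrt3)I\succeq c\min\{1,1/t\}I$. This proves the claim if $t>1$ or $r<C_1j$,
where $C_1\ge2$ is a universal constant chosen below. Assume then that $t\le1$ and
$r\ge C_1j$. In particular, $d=n-j\ge n/2$.

Let $\nu$ be uniform on $[-\sqrt3,\sqrt3]^d$. Then \eqref{eq:raw} is uniform on an
unconditional body. For a universal $c_0>0$,
\[
 \E_{\nu_t}D=d\int_0^t\Var_{\nu_s}(X_1^2)\,\dd s\ge3c_0\,d\,t.
\]
Set $\Delta=c_0\,d\,t\le d/3$ and $\rho=\Delta^2/d\ge c_0^2r/2$. Choose $C_1$ so that
$\rho\ge7$. Hoeffding's inequality for the independent variables $X_i^2\in[0,3]$ gives
\begin{equation}\label{eq:hoeffding}
 G(\Delta)\le e^{-2\rho/9},\qquad G(-\Delta)\ge\tfrac12,\qquad
 \nu_t(D\ge2\Delta)\ge\tfrac12.
\end{equation}
The chord of the convex function $-\log G$ over $[-\Delta,\Delta]$ therefore has slope
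at least $\sigma:=\rho/(18\Delta)$. Hence $e^{\sigma u}G(\Delta+u)$ is nonincreasing for
$u\ge0$. The density of $\norm W$ is proportional to $u^{j-1}G(\Delta+u)$. Comparison with
the gamma density proportional to $u^{j-1}e^{-\sigma u}$ gives $b\le(j+1)/\sigma^2$, and so
\[
 \Delta/\sqrt b\ge\frac{\rho}{18\sqrt{2j}}\ge\frac{cr}{\sqrt j}.
\]

Put $R=\min\{\Delta/\sqrt b,\sqrt{j/t}\}$. Since $a\le1$, \eqref{eq:monotone} and
\eqref{eq:hoeffding} give $p_t(z)\ge1/2$ for $\norm z\le R$. Thus the weight
$e^{-t\norm z^2}p_t(z)$ is at least $e^{-j}/2$ on this ball and at most $1$ everywhere.
Comparing volumes,
\[
 \mu_t\bigl(\norm Z\le R/(4e)\bigr)\le2e^j(4e)^{-j}\le\tfrac12.
\]
So $\E_{\mu_t}\norm Z^2\ge cR^2$. Rotation invariance gives
$\Cov_{\mu_t}(Z)\succeq(cR^2/j)I_j$, and the min--max principle yields
$\lambda_j(\Cov(\mu_t))\ge c\min\{r^2/j^2,1/t\}$. This suffices because $r\ge j$.
\end{proof}

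\subsection{Extremal bases and their slices}

From now on, $j=1$ and $d=n-1$. Let $E_1,\dots,E_n$ be independent standard
exponentials with average $\bar E$. Identify the hyperplane $\{\sum_ix_i=0\}$ of $\R^n$
with $\R^d$, and set
\[
 X^{(8)}:=(E_i-\bar E)_{i=1}^n,\qquad
 X^{(4)}:=\sqrt{\frac{n+1}n}\,\frac{X^{(8)}}{\bar E}.
\]
The first vector is an orthogonal projection of $(E_i-1)_i$, so it is isotropic and
logconcave. The second is uniform on a regular simplex and independent of $\bar E$.
It is isotropic because $\E\bar E^2=(n+1)/n$. Both laws are invariant under permutations
of the $n$ coordinates. Let $\nu$ be the law of $X^{(\kappa)}$, and define
\[
 \Psi_n(y):=-\frac1r\log G(ynt).
\]
Because $\Psi_n$ is convex, logarithmic asymptotics for $G$ will be enough.

\begin{lemma}[Slice asymptotics]\label{lem:mdp}
If $t$ is moderate, then $\Psi_n(y)\to y^2/(2\kappa)$ uniformly on bounded subsets of
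$[0,\infty)$. The one-sided derivatives of $\Psi_n$ converge to $y/\kappa$ locally
uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
Call a sequence of events negligible if its probability is $O(e^{-Kr})$ for every fixed
$K$. Let $\xi$ be a fixed polynomial of degree at most two with $\E\xi(E_1)=0$ and
$\E\xi(E_1)^2=\sigma^2>0$. We first show that
\begin{equation}\label{eq:mdp}
 -\frac1r\log\Pp\Bigl(\sum_{i=1}^n\xi(E_i)\ge ynt\Bigr)\to\frac{y^2}{2\sigma^2}
 \qquad(y>0).
\end{equation}
Since $r=O(n^{1/5})$, the event $\{\max_iE_i>n^{1/4}\}$ is negligible. We may therefore
replace the $E_i$ by independent copies of $E'$, a standard exponential conditioned to
be at most $n^{1/4}$. Fix $u\in\R$. As $tn^{1/4}\to0$, we have
$|ut\xi(E')|\le1+E'/2$ for large $n$. Also
$\E\xi(E')=O(\sqrt n\,e^{-n^{1/4}})=o(t)$ and $\E\xi(E')^2\to\sigma^2$.
Taylor's formula, whose remainder has expectation $O(t^3)$, gives
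\[
 \frac nr\log\E e^{ut\xi(E')}\to\frac{\sigma^2u^2}2.
\]
The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98} at speed $r$ gives
\eqref{eq:mdp}.

Let $S_1=\sum_i(E_i-1)$ and $S_2=\sum_i((E_i-1)^2-1)$. Since $n^{2/3}/(nt)\to\infty$,
\eqref{eq:mdp} shows that the event $\{\max(|S_1|,|S_2|)>n^{2/3}\}$ is negligible.
Outside it,
\begin{align*}
 \norm{X^{(8)}}^2&=n+S_2-S_1^2/n=d+S_2+O(n^{1/3}),\\
 \norm{X^{(4)}}^2&=(1+1/n)(1+S_1/n)^{-2}\norm{X^{(8)}}^2=d+S_2-2S_1+O(n^{1/3}).
\end{align*}
The errors are $o(nt)$. The third and fourth moments of $E_1-1$ are $2$ and $9$.
Hence the summands of $S_2$ have variance $8$, and those of $S_2-2S_1$ have variance
$8-8+4=4$. Applying \eqref{eq:mdp} to their negatives gives
$\Psi_n(y)\to y^2/(2\kappa)$ for each $y>0$. The uniform statements follow because
$\Psi_n$ is nonnegative, nondecreasing, and convex, and the limit is smooth.
\end{proof}

For a moderate sequence $t$, apply Section~\ref{sec:construction} with this base and
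with $\Delta:=\kappa nt/2$. For large $n$, this produces a measure
$\mu\in\mathcal M_n^{(\kappa)}$.

\begin{lemma}[Raw covariance]\label{lem:raw}
We have $t^2b\to8$ and $a\to1$.
\end{lemma}

\begin{proof}
Under $\pi$, the density of $tW$ at $u$ is proportional to
\[
 \exp\bigl(-r\,[\Psi_n(\kappa/2+|u|/r)-\Psi_n(\kappa/2)]\bigr).
\]
By Lemma~\ref{lem:mdp}, this tends to $e^{-|u|/2}$. By convexity, it is at most
$e^{-|u|/4}$ for large $n$. Dominated convergence gives $t^2b\to8$ and
$t\,\E_\pi|W|\to2$. Given $X$, the variable $|W|$ is uniform on $[0,D-\Delta]$.
Hence $\E_\pi D=\Delta+2\E_\pi|W|=O(nt)=o(d)$, and $a\to1$.
\end{proof}

\subsection{The tilted axial marginal}

\begin{lemma}[Tilted deficit]\label{lem:deficit}
Under $\nu_{t/a}$, the variable $U:=D/(nt)$ converges to $\kappa$ in probability.
\end{lemma}

\begin{proof}
We have $\dd\nu_{t/a}\propto e^{sU}\dd\nu$ with $s=r/a=(1+o(1))r$. The normalizing
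constant is at least $e^{s\kappa-r\Psi_n(\kappa)}=e^{r(\kappa/2+o(1))}$.
Fix $\varepsilon\in(0,1)$. Since $e^{sU}\le2s\int_{U-1/s}^Ue^{sy}\,\dd y$, for
$s\ge1/\varepsilon$ we get
\[
 \E_\nu\bigl[e^{sU}\1_{\{|U-\kappa|\ge2\varepsilon\}}\bigr]
 \le2s\int_{|y-\kappa|\ge\varepsilon}e^{sy-r\Psi_n(y)}\,\dd y.
\]
The range $y\le0$ contributes at most $2$. By Lemma~\ref{lem:mdp} and the identity
$y-y^2/(2\kappa)=\kappa/2-(y-\kappa)^2/(2\kappa)$, the range $0\le y\le2\kappa$
contributes at most $e^{r(\kappa/2-\varepsilon^2/(2\kappa)+o(1))}$.
For $y\ge2\kappa$ and large $n$, convexity gives
$\Psi_n(y)\ge\Psi_n(2\kappa)+\frac32(y-2\kappa)$. As $\Psi_n(2\kappa)\to2\kappa$, this
range contributes at most $e^{o(r)}$. Each contribution, divided by the normalizing
constant, tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
Suppose first that $t$ is moderate. Lemma~\ref{lem:raw} gives
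$\sqrt b\,\ell/(nt)\to\kappa/2$. For fixed $u$, \eqref{eq:marginal} and
Lemma~\ref{lem:deficit} then give
\begin{equation}\label{eq:window}
 p_t(\ell u)=\nu_{t/a}\Bigl(U\ge\frac\kappa2(1+|u|)+o(1)\Bigr)
 \to\begin{cases}1,&|u|<1,\\0,&|u|>1.\end{cases}
\end{equation}
Logconcavity and the cases $u=0,2$ imply that, for large $n$,
$p_t(\ell u)\le e^{-|u|}$ for all $|u|\ge2$. By dominated convergence,
\[
 \int_\R(1+u^2)\bigl|p_t(\ell u)-\1_{[-1,1]}(u)\bigr|\,\dd u\to0.
\]
The density of $Z/\ell$ is even and proportional to $e^{-t\ell^2u^2}p_t(\ell u)$, and
$t\ell^2=O(1)$. Therefore $\Var_{\mu_t}(Z)=(1+o(1))v(t,\ell)$.

Now suppose that $nt^{5/2}\to\infty$. Fix $A>0$, and let $\mu$ be the measure built for
the moderate sequence $t'=An^{-2/5}$, with corresponding half-length $\ell'$.
Eventually $t\ge t'$. By \eqref{eq:monotone} and \eqref{eq:window},
$p_t\ge p_{t'}\ge1-o(1)$ on $[-\ell'/2,\ell'/2]$, while $p_t\le1$ everywhere.
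Since $\sqrt{2t}\,\ell'/2\ge\kappa A^{5/2}/8$, \eqref{eq:marginal} yields
\[
 2t\Var_{\mu_t}(Z)\ge(1-o(1))\,\E\bigl[N^2\1_{\{|N|\le\kappa A^{5/2}/8\}}\bigr].
\]
Letting $A\to\infty$ gives $\liminf2tQ_n^{(\kappa)}(t)\ge1$, as required.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Combine Theorems~\ref{thm:upper}(i) and~\ref{thm:lower}(i). The increasing function
$n^2t^4/j^2$ meets the decreasing function $1/t$ at $t=(j/n)^{2/5}$. Their common value
there is $(n/j)^{2/5}\ge1$, which gives the supremum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorems~\ref{thm:upper}(ii) and~\ref{thm:lower}(ii) together
with \eqref{eq:v}. With $x=\kappa nt^{5/2}/4$, it reads
\begin{equation}\label{eq:final}
 Q_n^{(\kappa)}(t)=(1+o(1))\Bigl(\frac{\kappa n}4\Bigr)^{2/5}\frac{g(x)}{2x^{2/5}}.
\end{equation}
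Since $g(x)\le\min\{x^2,1\}$, the continuous function $x^{-2/5}g(x)$ attains its maximum.
Fixing $x$ at a maximizer gives $Q_n^{(\kappa)}\ge(c_*-o(1))(\kappa n/4)^{2/5}$.

Conversely, $Q_n^{(\kappa)}$ is finite by Theorem~\ref{thm:spectrum}, so we may choose
$t_n$ with $Q_n^{(\kappa)}(t_n)\ge Q_n^{(\kappa)}-1$. These values tend to infinity, and
Theorem~\ref{thm:upper}(i) forces $nt_n^2\to\infty$. Thus \eqref{eq:final} applies to
$t_n$ and gives $Q_n^{(\kappa)}\le(c_*+o(1))(\kappa n/4)^{2/5}$.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was written by an AI model. It has not been
independently refereed.

\end{document}
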